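# Picokelvin Traps on the Ground: The Flattest Magnetic Levitation of Alkali Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A magnetic field that supports atoms against gravity also confines them. Sackett's bound on this confinement was essentially reached in the 450 pK experiment, and it is a standard reason for moving to microgravity. We show that the nonlinear Zeeman effect removes the bound, and we determine how flat the levitating potential can be. The answer depends on $\nu=-Bf''/f'$, where $f(B)$ is the Breit–Rabi energy. The curvature can be cancelled if and only if $\nu\ge1/2$, and all cubic terms as well if and only if $\nu>1$. Flatness through fourth order is impossible. We give an optimal field in closed form. For $^{87}$Rb at 731 G it provides an isotropic 16 mHz trap, which would require 25 T with a linear Zeeman shift. We calculate that a decompression lasting 0.83 s leaves 3,000 condensed atoms held in this trap at a three-dimensional effective temperature of about 0.6 pK. The work is entirely theoretical.

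## 1. Introduction

The lowest energy at which a dilute gas can be held is set by the weakness of its trap. Every step into the picokelvin regime has therefore involved either a weaker trap or giving up the trap. Chen and Fan reviewed these steps in 2020 and identified gravity as the obstacle to further progress [1]. The main experimental benchmarks are:

- A trapped sodium gas at 450 pK, levitated in a 1.12 Hz magnetic trap (Leanhardt et al. [2])
- Collimation of a falling cloud to about 50 pK in two dimensions (Kovachy et al. [3])
- Collimation of a condensate to 38 pK in three dimensions in a drop tower (Deppner et al. [4])
- A two-dimensional expansion energy of 78 pK on the International Space Station, with 15 pK inferred along two axes of the condensate (Müller et al. [5])

The microgravity calculations reviewed in [1] predict 7 pK for two-stage cooling (TSC) of 3,000 atoms and 2.2 pK for a freely expanding condensate [6]. The ground test of TSC reached about 3 nK.

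In 2006, Sackett quantified the obstacle [7]. If an atom of mass $m$ and constant magnetic moment $\mu$ is levitated in a field of strength $B_0$, its trap frequencies obey

$$\omega_x^2+\omega_y^2+\omega_z^2\ge\frac{mg^2}{2\mu B_0}.\tag{1}$$

He noted that the trap of [2] was within 15% of this value.

In 2008, Bertoldi and Ricci suggested overcoming Eqn. (1) by adding an electric field [8]. In 2020, Shibata et al. supported atoms with a time-averaged optical potential [9]. For fluids, whose magnetic energy is proportional to $B^2$, Quettier et al. showed that gravity cannot be compensated exactly throughout a volume [10].

Here we overcome Eqn. (1) with a static magnetic field alone, and we find the limit that replaces it. Section 2 states the result and removes the curvature. Section 3 proves the limits on flatness and settles the one-dimensional case of a conjecture in [7]. Section 4 constructs an optimal field. Section 5 applies it to TSC on the ground, and Section 6 gives an outlook.

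## 2. Basic principle of levitation without curvature

An atom that follows one internal level adiabatically has the potential energy

$$U(\mathbf r)=f(|\mathbf B(\mathbf r)|)-m\,\mathbf g\cdot\mathbf r.\tag{2}$$

In vacuum, $\mathbf B=\nabla\phi$ with $\nabla^2\phi=0$. Suppose that the forces balance at the origin, where $|\mathbf B|=B_0>0$. We call the potential *flat to order $n$* if $U-U(0)=O(r^{n+1})$. With all derivatives taken at $B_0$, define

$$\ell=\frac{B_0|f'|}{mg},\qquad \nu=-\frac{B_0f''}{f'},\qquad \gamma=-\frac{B_0^2f'''}{f'},\qquad \delta=-\frac{B_0^3f''''}{f'}.\tag{3}$$

We measure lengths in units of $\ell$ and fields in units of $B_0$. The $z$ axis is vertical and points toward increasing $|\mathbf B|$. Then

$$U-U(0)=\pm mg\ell\,[\Phi(|\mathbf B|)-z],\qquad \Phi(b)=\frac{f(B_0b)-f(B_0)}{B_0f'},\tag{4}$$

where the sign is that of $f'$.

Put $Q=|\mathbf B|^2$ and $q(z)=[\Phi^{-1}(z)]^2$. Flatness to order $n$ is equivalent to $Q=q(z)+O(r^{n+1})$. Implicit differentiation gives the derivatives of $q$ at zero:

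$$q_1=2,\quad q_2=2(1+\nu),\quad q_3=6\nu(1+\nu)+2\gamma,\quad q_4=30\nu^2(1+\nu)+(20\nu+8)\gamma+2\delta.\tag{5}$$

For an alkali atom with hyperfine splitting $\Delta E$ and nuclear spin $I\le7/2$, the Breit–Rabi formula [11] is, up to a constant,

$$f=g_I\mu_Bm_FB\pm\frac{\Delta E}{2}R,\qquad R=\sqrt{1+2\kappa\xi+\xi^2},\tag{6}$$

where $\kappa=2m_F/(2I+1)$ and $\xi=(g_J-g_I)\mu_BB/\Delta E$. The two stretched levels have $\nu=0$. All other levels have $|\kappa|\le3/4$ and

$$\nu\simeq-\frac{\xi(1-\kappa^2)}{R^2(\xi+\kappa)},\qquad \frac{\gamma}{\nu}=-\frac{3\xi(\xi+\kappa)}{R^2},\qquad \frac{\delta}{\nu}=-\frac{3\xi^2[R^2-5(\xi+\kappa)^2]}{R^4}.\tag{7}$$

The first expression omits the small nuclear term, and the other two are exact. Thus $\nu$ is positive when $m_F<0$ and $\xi<|\kappa|$, and it rises from zero to infinity across this range. Because $R^2\ge1-\kappa^2$, in this range we also have

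$$\gamma\ge0,\qquad \delta\ge-4\nu.\tag{8}$$

The nuclear term shifts the zero of $f'$ away from $\xi=|\kappa|$ by a few gauss at most. We exclude that narrow interval, where the magnetic moment is only of order $10^{-3}\mu_B$. All numerical values below include the nuclear term.

**Main result.** *Assume Eqn. (8) whenever $\nu\ge1/2$. Among all static vacuum fields that levitate the atom at field strength $B_0$, the highest attainable order of flatness is*

$$n_{\max}=\begin{cases}1,&\nu<1/2,\\ 2,&1/2\le\nu\le1,\\ 3,&\nu>1.\end{cases}\tag{9}$$

No symmetry of the field is assumed. Table 1 shows that both thresholds lie at ordinary laboratory fields.

**Table 1.** Threshold fields for three low-field-seeking levels

| Atom and level $(F,m_F)$ | $B_0$ at $\nu=1/2$ | $B_0$ at $\nu=1$ | $\ell$ at $\nu=1$ |
|---|---|---|---|
| $^{23}$Na $(1,-1)$ | 115 G | 164 G | 11 cm |
| $^{87}$Rb $(1,-1)$ | 442 G | 633 G | 11 cm |
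| $^{133}$Cs $(3,-3)$ | 1029 G | 1369 G | 26 cm |

We begin with the curvature. Let $\hat{\mathbf b}=\mathbf B(0)$, and let $M=\nabla\nabla\phi(0)$, which is symmetric and traceless. Force balance reads $M\hat{\mathbf b}=\hat{\mathbf z}$. Choose an orthonormal frame $(\mathbf e_1,\mathbf e_2,\hat{\mathbf b})$ with $\hat{\mathbf z}=s\mathbf e_1+c\hat{\mathbf b}$ and $s^2+c^2=1$. The most general $M$ is then

$$M=\begin{pmatrix}-c/2+d_1&d_2&s\\ d_2&-c/2-d_1&0\\ s&0&c\end{pmatrix},\tag{10}$$

for which

$$\operatorname{tr}M^2=2-\frac{c^2}{2}+2(d_1^2+d_2^2),\qquad w\equiv\hat{\mathbf z}\cdot M\hat{\mathbf z}=c^3+s^2\left(\frac{3c}{2}+d_1\right).\tag{11}$$

Since $\phi$ is harmonic, $\nabla^2Q=2\sum_{ij}(\partial_i\partial_j\phi)^2$. Eqn. (4) therefore gives

$$\pm\sum_i\omega_i^2=\frac g\ell\left(\operatorname{tr}M^2-1-\nu\right)\ge\frac g\ell\left(\frac12-\nu\right).\tag{12}$$

For $\nu=0$ this is Sackett's bound. Flatness to second order requires $\operatorname{tr}M^2=1+\nu$, that is,

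$$d_1^2+d_2^2=\frac{\nu-1}{2}+\frac{c^2}{4}.\tag{13}$$

This equation has a solution exactly when $\nu\ge1/2$.

It is also sufficient. Write $\phi_j$ for the part of $\phi$ of degree $j$. The quadratic part of $Q$ is $|M\mathbf r|^2+2\hat{\mathbf b}\cdot\nabla\phi_3$. We therefore need $\hat{\mathbf b}\cdot\nabla\phi_3=[(1+\nu)z^2-|M\mathbf r|^2]/2$, and the right side is harmonic by Eqn. (13).

Integrate it along $\hat{\mathbf b}$. The Laplacian of the resulting cubic depends only on the two transverse coordinates, so it can be cancelled by adding a cubic in those coordinates. This gives a harmonic $\phi_3$ and proves the first threshold. At $\nu=1/2$ the solution can be taken axially symmetric, so coaxial coils are enough.

## 3. Limits on the flatness of a levitating potential

### 3.1 Conditions along a field line

Follow the field line $d\mathbf r/d\tau=\mathbf B$ from the origin. Since $\mathbf B$ is a gradient, $d^2\mathbf r/d\tau^2=\nabla Q/2$. The Jacobian matrix $J$ of this flow obeys

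$$J''=\tfrac12(\nabla\nabla Q)J,\qquad J(0)=1,\qquad J'(0)=M.\tag{14}$$

Since $\nabla\cdot\mathbf B=0$, it also obeys $\det J=1$ for all $\tau$.

Suppose that the potential is flat to order $n\ge2$. Then $\frac12\nabla\nabla Q=p(\tau)\hat{\mathbf z}\hat{\mathbf z}^T+O(\tau^{n-1})$, where $p=q''(z(\tau))/2$. Dropping the error term changes $J$ by $O(\tau^{n+1})$. From $z=c\tau+\tau^2/2+\dots$, the value and first two derivatives of $p$ at zero are

$$p_0=1+\nu,\qquad p_1=cq_3/2,\qquad p_2=(q_3+c^2q_4)/2.$$

To this accuracy, the two horizontal rows of $J$ are those of $1+\tau M$. The vertical row is $\alpha\hat{\mathbf z}^T+\beta\hat{\mathbf z}^TM$, where $\alpha$ and $\beta$ solve $y''=py$:

$$\alpha=1+\frac{p_0\tau^2}{2}+\frac{p_1\tau^3}{6}+\frac{(p_2+p_0^2)\tau^4}{24}+\dots,\qquad \beta=\tau+\frac{p_0\tau^3}{6}+\frac{p_1\tau^4}{12}+\dots$$

Let $L=|M\hat{\mathbf z}|^2$, and let $D$ be the determinant of the horizontal $2\times2$ block of $M$. Expansion along the vertical row gives

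$$1=\alpha(1-w\tau+D\tau^2)+\beta(w-L\tau+\tau^2\det M)+O(\tau^{n+1}).\tag{15}$$

The Cayley–Hamilton theorem gives $M^3=\frac12p_0M+\det M$, and the adjugate of $M$ is $M^2-\frac12p_0$. Taking matrix elements with $\hat{\mathbf b}$ and $\hat{\mathbf z}=M\hat{\mathbf b}$, we obtain

$$\det M=w-\frac{cp_0}{2},\qquad D=c\det M,\qquad L=\frac{p_0}{2}+D.\tag{16}$$

Because $L\ge w^2$, it follows that

$$w^2-cw\le(1+\nu)s^2/2.\tag{17}$$

For $n\ge3$, the coefficient of $\tau^3$ in Eqn. (15) gives $p_1=2wp_0-6\det M$. With Eqns. (5) and (16), this becomes

$$2(\nu-2)w=[3(\nu^2-1)+\gamma]\,c.\tag{18}$$

For $\nu\ne2$ we write it as $w=\Lambda c$, where $\Lambda=[3(\nu^2-1)+\gamma]/[2(\nu-2)]$.

For $n\ge4$, the coefficient of $\tau^4$ gives $p_2-p_0^2-2wp_1+8Dp_0=0$, or

$$C_2\,cw=C_0+C_1c^2,\tag{19}$$

where

$$\begin{aligned}C_0&=(1+\nu)(2\nu-1)+\gamma,\\ C_1&=(1+\nu)(15\nu^2-4\nu-4)+(10\nu+4)\gamma+\delta,\\ C_2&=2(1+\nu)(3\nu-4)+2\gamma.\end{aligned}$$

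Eqn. (8) has not been used in this subsection.

### 3.2 Third order requires $\nu>1$

Let $1/2\le\nu\le1$, and suppose that the potential is flat to third order.

If $c\ne0$, Eqn. (13) gives $|d_1|\le|c|/2$, so Eqn. (11) gives $w/c\ge1$. However, Eqn. (18) with $\gamma\ge0$ gives

$$\frac wc\le\frac{3(1-\nu^2)}{2(2-\nu)}<1,$$

because $3\nu^2-2\nu+1>0$. This is a contradiction.

If $c=0$, Eqn. (13) forces $\nu=1$ and $d_1=d_2=0$. With $\hat{\mathbf b}$ along $x$, we have $\phi_2=xz$. Second-order flatness then requires $\partial_x\phi_3=(z^2-x^2)/2$. The linear part of $\nabla^2Q$ is $8\partial_x\partial_z\phi_3=8z$, whereas third-order flatness needs $q_3z=(12+2\gamma)z$. This is again a contradiction.

### 3.3 Fourth order cannot be reached

By Section 3.2, only $\nu>1$ needs to be considered. Eqn. (8) then gives $C_0>0$ and $C_1>10+14\gamma$. If the potential were flat to fourth order, Eqn. (19) would imply $cw\ne0$, and Eqn. (18) would imply $\nu\ne2$. Substituting $w=\Lambda c$ in Eqn. (19) would give

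$$C_2\Lambda>C_1>10+14\gamma.\tag{20}$$

Suppose first that $1<\nu<2$. Then $\Lambda<0$, so $C_2<0$, which requires $\nu<4/3$. In that range $|C_2|<14/3$ and $|\Lambda|<(7+3\gamma)/4$. Hence $C_2\Lambda<9+4\gamma$, contrary to Eqn. (20).

Suppose next that $\nu>2$. Then $0<C_2<3C_0$, so Eqn. (19) gives $cw>1/3$. In addition,

$$\Lambda\ge\frac32(1+\nu)\left(1+\frac1{\nu-2}\right)>\frac32(1+\nu)+1.$$

Hence $w^2-cw=(\Lambda-1)cw>(1+\nu)/2$, contrary to Eqn. (17). This proves all the upper limits in Eqn. (9).

### 3.4 Fields whose strength depends on one coordinate

Sackett conjectured that the right side of Eqn. (1) doubles when $|\mathbf B|$ varies in only one or two dimensions [7]. Section 3.1 also settles the one-dimensional case. In this case $|\mathbf B|=b(z)$ with $b'\ne0$, and the conjecture says that $bb''\ge b'^2$.

Such a field is flat to every order for the energy law obtained by inverting $b(z)$. Eqns. (13), (18) and (19) therefore hold at each point, with $\nu=bb''/b'^2$, $\gamma$ and $\delta$ depending only on $z$.

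Suppose that $\nu<1$ in an open set. Then $c\ne0$ by Eqn. (13), and $\Lambda\ge1$ as in Section 3.2. If $C_0$ vanished, Eqn. (18) would give $\Lambda=(1+\nu)/2<1$. Thus $C_0\ne0$, and Eqn. (19) makes $c$ locally a function of $z$ alone.

It follows that $B_z$ depends only on $z$. The horizontal field $\mathbf B_h$ is then independent of $z$, because the curl vanishes. But $|\mathbf B_h|^2=b^2-B_z^2$ depends only on $z$, so it is constant. Its Laplacian, $2|\nabla\mathbf B_h|^2$, vanishes, and $\mathbf B_h$ is uniform. Zero divergence now gives $w=0$, contradicting $w=\Lambda c\ne0$. Therefore $\nu\ge1$, as conjectured.

## 4. A field that is flat to third order

### 4.1 Construction of the field

Let $\nu>1$. We construct a field with an adjustable isotropic curvature $\lambda\ge0$, for which

$$W\equiv Q-q(z+\lambda r^2/2)=O(r^4).\tag{21}$$

The case $\lambda=0$ completes the proof of Eqn. (9). Define the constants

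$$\epsilon=\sqrt{\frac{\nu-1+3\lambda}{2}},\quad K=1+\epsilon^2,\quad \tilde q=q_3+5\lambda q_2,\quad a=\frac{K^2-2\lambda-\tilde q/8}{\epsilon}.\tag{22}$$

With $u=x+\epsilon y$, $\rho^2=x^2+y^2$ and a free constant $\chi$, define the cubics

$$\begin{aligned}P&=\tfrac16\left[-u^3+\lambda(x^3+3xy^2)+ay^3\right],\\ G&=-\tfrac16Ku^3+\tfrac12a\,xyu+\tfrac12\lambda(x^3+\epsilon x^2y-xy^2)+\tfrac1{12}\lambda q_2(x^3+3xy^2)+\tfrac16\chi y^3.\end{aligned}\tag{23}$$

The field is the gradient of

$$\phi=x+zu+\left(P-\frac{z^2}{2}\nabla^2P\right)+\left(zG-\frac{z^3}{6}\nabla^2G\right)+\left(H-\frac{z^2}{2}\nabla^2H+\frac{z^4}{24}\nabla^4H\right),\tag{24}$$

where $H(x,y)$ is a homogeneous quintic fixed below. Each bracket is harmonic, so Maxwell's equations hold exactly. The bias field is horizontal.

To verify Eqn. (21), note that $\nabla^2P=-Ku+2\lambda x+ay$. On the plane $z=0$, up to $O(\rho^4)$,

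$$\begin{aligned}Q&=1+2\partial_xP+u^2=1+\lambda\rho^2,\\ \partial_zQ&=2\left[1+\partial_xG+(\partial_x+\epsilon\partial_y)P-u\nabla^2P\right]=2+\tfrac12\lambda q_2\rho^2.\end{aligned}\tag{25}$$

Both agree with the target $q(z+\lambda r^2/2)$. Up to $O(r^2)$, the two Laplacians are

$$\nabla^2Q=4K+8(K^2-2\lambda-\epsilon a)z,\qquad \nabla^2q(z+\lambda r^2/2)=q_2+6\lambda+\tilde qz,\tag{26}$$

and these agree by Eqn. (22). The cubic Taylor polynomial of $W$ is therefore harmonic, and it vanishes with its normal derivative on $z=0$. It is identically zero, which proves Eqn. (21).

We next find the quartic part $W_4$. The quadratic part of $\nabla^2Q$ is $2\sum_{ij}(\partial_i\partial_j\phi_3)^2+8(\partial_x+\epsilon\partial_y)\partial_z\phi_4$. The quartic part of the target is $q_4z^4/24+q_3\lambda z^2r^2/4+q_2\lambda^2r^4/8$. Together they give $\nabla^2W_4=\mathbf r\cdot A\mathbf r$, where $A$ is symmetric, $A_{xz}=A_{yz}=0$, and

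$$\begin{aligned}A_{xx}&=4K^2-\tfrac12(1+\lambda)\tilde q,\\ A_{xy}&=2(1+3\lambda)a+2\lambda\epsilon(K-2-6\lambda),\\ \operatorname{tr}A&=8K^3+8a^2-4\epsilon a(4K-1)-\tfrac12q_4+\lambda\left(8-36K+32\lambda-5q_3-\tfrac{15}{2}\lambda q_2\right).\end{aligned}\tag{27}$$

Set $S=(A-\frac1{10}\operatorname{tr}A)/14$, so that $\nabla^2(r^2\,\mathbf r\cdot S\mathbf r)=\mathbf r\cdot A\mathbf r$. The constant $\chi$ adds $4\epsilon\chi(y^2-z^2)$ to $\nabla^2W_4$, and we choose it to make $S_{yy}=-S_{xx}$. The eigenvalues of $S$ are then $\pm(S_{xx}^2+S_{xy}^2)^{1/2}$ and $\operatorname{tr}A/20$.

Finally, fix $H$ by $H(0,y)=0$ and

$$2\partial_xH=\rho^2(\mathbf r\cdot S\mathbf r)_{z=0}+\tfrac18q_2\lambda^2\rho^4-|\nabla P|^2-2uG.\tag{28}$$

Now $W_4-r^2\,\mathbf r\cdot S\mathbf r$ is harmonic, even in $z$ and zero on $z=0$, so it vanishes. For a low-field seeker, Eqn. (4) becomes

$$U-U(0)=mg\ell\left[\tfrac12\lambda r^2+\tfrac12r^2\,\mathbf r\cdot S\mathbf r+O(r^5)\right].\tag{29}$$

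This is an isotropic trap with $\omega^2=\lambda g/\ell$. It has no cubic term, and $\omega$ can be tuned continuously to zero.

### 4.2 A millihertz trap for $^{87}$Rb

We take the $(1,-1)$ level at $\xi=0.3$, with $g=9.81$ m/s$^2$ and the atomic constants of [12]. Then $B_0=731.3$ G, $\ell=10.84$ cm and $mg\ell/k_B=11.12$ mK. The vertical gradient of $|\mathbf B|$ is 67.4 G/cm. Eqns. (3) and (6) give $\nu=1.41779$, $\gamma=0.32304$ and $\delta=-0.36189$.

**Table 2.** Parameters of the field, where $\|S\|$ is the largest absolute eigenvalue of $S$

| $\lambda$ | $\omega$ (s$^{-1}$) | $\epsilon$ | $a$ | $A_{xx}$ | $A_{xy}$ | $\operatorname{tr}A$ | $\Vert S\Vert$ |
|---|---|---|---|---|---|---|---|
| 0 | 0 | 0.4571 | −2.604 | −4.76 | −5.21 | 8.24 | 0.545 |
| 0.04 | 1.90 | 0.5186 | −2.396 | −5.09 | −5.41 | −1.64 | 0.523 |

At $\lambda=0$, the leading residual acceleration is at most $2\|S\|gr^3$. This is $1.1\times10^{-7}g$ at 0.5 mm from the center. With a constant moment $\mu_B$ at the same field strength, Eqn. (1) forces at least $1.7\times10^{-4}g$ in some direction at that distance.

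To bound the trap depth, we also need the higher terms. By the Cauchy–Schwarz inequality, a homogeneous polynomial $\sum c_{ijk}x^iy^jz^k$ of degree $n$ has gradient at most $nr^{n-1}(\sum c_{ijk}^2\,i!j!k!/n!)^{1/2}$. At $\lambda=0$ we have $\chi=-12.42$ and

$$H=-0.030x^5+0.256x^4y+0.319x^3y^2+0.859x^2y^3+0.238xy^4.$$

The resulting constants for $\phi_3$, $\phi_4$ and $\phi_5$ are 3.29, 7.06 and 5.52, while $|\nabla\phi_2|\le\sqrt K\,r$. These constants change by less than 1% for $0\le\lambda\le5\times10^{-4}$. In that range we may use 1.1, 3.4, 7.2 and 5.6 for $\phi_2,\dots,\phi_5$, and $\|S\|<0.55$.

For $r\le0.01$, the terms of $Q$ of degree five and above then total less than $63r^5$. The fifth derivative of $q$ is $1.62\times10^3$ at zero and stays below 2000 in this range, so the corresponding terms of the target total less than $17r^5$. Thus $|W|<1.35r^4$. Since $q'>1.95$ here, we obtain, in ordinary units,

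$$\left|U-U(0)-\tfrac12m\omega^2r^2\right|\le0.7\,\frac{mgr^4}{\ell^3}\qquad(r\le1.08\ \text{mm}).\tag{30}$$

For $\omega=0.1$ s$^{-1}$, or 16 mHz, Eqn. (30) guarantees a depth of at least $k_B\times12$ pK. This exceeds $15\hbar\omega$. For $\omega=0.2$ s$^{-1}$, the depth is at least $k_B\times160$ pK. By Eqn. (1), a constant moment $\mu_B$ would need 25 T to reach the first of these frequencies in all three directions.

## 5. Two-stage cooling in the levitated trap

### 5.1 Decompression of an interacting gas

We use ordinary units from here on. As in TSC [1], the first stage is evaporation in an optical trap. We assume that it ends in an isotropic trap of frequency $\omega_i$, centered on the levitation point.

In the second stage, the light is switched off. The gas expands for a quarter period, $t_1=\pi/(2\omega)$, in the field of Eqn. (24) with $\omega=\sqrt{\omega_i\omega_f}$. The field is then switched to the final frequency $\omega_f$. This switch changes neither $B_0$ nor the force balance.

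This sequence is due to Salamon et al. [13]. In a harmonic trap it maps $\mathbf r\to\mathbf p/(m\omega)$ and $\mathbf p\to-m\omega\mathbf r$. An ideal gas in equilibrium at $T_i$ therefore ends in equilibrium at $\eta T_i$, where $\eta=\omega_f/\omega_i$. No collisions are needed.

The standard virial argument [14] shows that repulsion does not spoil the gain in energy. It applies to the Gross–Pitaevskii equation and to any pair potential $v\ge0$ with $-rv'\ge2v$. We keep the quartic term $U_4$ of Eqn. (29) and drop the higher terms.

Let $E_r$ be the kinetic plus interaction energy per atom, and let $X=m\langle r^2\rangle/2$. Let $u_4$ bound $|\langle U_4\rangle|$ during the transfer and just after the switch. The energy $E=E_r+\omega^2X+\langle U_4\rangle$ is conserved, and the virial identity gives

$$\ddot X\ge2E_r-2\omega^2X-4\langle U_4\rangle\ge2E-4\omega^2X-6u_4.\tag{31}$$

Multiply by $\sin2\omega t$, which is nonnegative up to $t_1$, and integrate by parts twice. The result is $\omega^2[X(t_1)+X(0)]\ge E-3u_4$.

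After the switch, the energy per atom is at most $E-(1-\eta)\omega^2X(t_1)+2u_4$. With the initial energy $E_i=E_r(0)+\omega_i^2X(0)$, this gives

$$E_f\le\eta E_i+5u_4.\tag{32}$$

As in [4], we define the effective temperature by $E_r=\frac32k_BT_{\rm eff}$. In the final harmonic trap, $E_r\le E_f$ at all times. The virial inequality further limits the time average of $E_r$ to $E_f/2$.

### 5.2 Final temperatures

We use $\lambda=0.04$ for the transfer, so that $t_1=0.83$ s.

First take $\omega_f=0.1$ s$^{-1}$. Then $\omega_i=2\pi\times5.8$ Hz, close to the 5 Hz of the TSC ground test [1]. Consider a pure condensate of $N=3000$ atoms with the background scattering length $a_s=5.3$ nm. The oscillator length is $a_{ho}=4.49$ μm. A Gaussian trial state of width $\sigma a_{ho}$, with $\sigma=4/3$, gives

$$\frac{E_i}{\hbar\omega_i}\le\frac{3}{4\sigma^2}+\frac{3\sigma^2}{4}+\frac{Na_s}{\sqrt{2\pi}\,a_{ho}\sigma^3}<2.36.\tag{33}$$

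Hence $\eta E_i$ is at most about $k_B\times1.8$ pK, well below the trap depth. In the harmonic approximation, the effective temperature stays below about 1.2 pK, and its time average satisfies

$$\overline T_{\rm eff}\lesssim0.6\ \text{pK}.\tag{34}$$

The rms radius after the transfer is at most about 0.13 mm. Estimating $\langle r^4\rangle$ with a Gaussian profile gives $5u_4/k_B\approx0.06$ pK, a 3% correction to $E_f$.

Next take an ideal gas in thermal equilibrium with $k_BT_i=8.4\,\hbar\omega_i$, the ratio achieved in [2]. With $\omega_f=0.2$ s$^{-1}$ and $\omega_i=2\pi\times2.9$ Hz, the final equilibrium temperature is 13 pK. The well is more than $12k_BT$ deep.

The first figure is about 60 times below the 38 pK of [4], and below the 7 pK and 2.2 pK predicted for microgravity [1, 6]. It describes a held cloud, and it is an effective temperature. The second figure is a thermodynamic temperature. It is 35 times below that of [2], although it remains above the 7 pK predicted for TSC in orbit.

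### 5.3 Requirements on the apparatus

Each term of Eqn. (24) is a solid harmonic, so it can be generated exactly by currents on an enclosing sphere. At 2 cm from the center, the terms of degree two to five contribute at most about 150, 85, 33 and 5 G.

The hardest requirement is force balance. An error of $10^{-7}g$ displaces the 16 mHz trap by 0.1 mm, about the size of the cloud. A fractional change in all currents changes the force by $1-\nu=-0.42$ times that fraction. The currents must therefore be stable to about $2\times10^{-7}$, and the tilt to about $10^{-7}$ rad.

The curvature must be trimmed to about $10^{-5}g/\ell$. The Earth's gravity gradient, $3\times10^{-6}$ s$^{-2}$, is negligible beside $\omega_f^2$.

At $\nu=1$, the force is insensitive to common current noise to first order, and the curvature can still be cancelled. This operating point may be useful because levitation-coil noise limited the TSC ground test [1].

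## 6. Summary and outlook

The curvature limit on magnetic levitation is a property of the linear Zeeman effect. For alkali levels it disappears at $\nu=1/2$, and the cubic terms can also be removed above $\nu=1$. No static vacuum field is flat to higher order than Eqn. (24). These statements are exact within the adiabatic potential of Eqn. (2).

The temperatures of Section 5 are calculated values for an ideally stable apparatus, and reaching them will require force control at the $10^{-7}$ level. We have not minimized the quartic coefficient, and the two-dimensional case of Sackett's conjecture is not settled here. The field is also matched to one internal state of one species, so general mixtures and equivalence-principle tests still need free fall. For a single species, gravity does not rule out trapping at sub-picokelvin energies in a ground-based laboratory.
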